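\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,fullpage,parskip,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{propty}{Property}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Oriented 9-Colourings of Connected Subcubic Graphs]{Oriented 9-Colourings of Connected Graphs with Maximum Degree Three: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Duffy, MacGillivray and Sopena that every orientation of a connected graph with maximum degree three has an oriented 9-colouring. Their analysis of the obstructions to colouring with the Paley tournament on seven vertices is replaced by two brief inductions, neither of which has exceptional graphs.
\end{abstract}

\maketitle

\section{Introduction}

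An \emph{oriented graph} is the result of choosing a direction for every edge of a finite simple graph. An \emph{oriented $k$-colouring} gives each vertex one of $k$ colours so that
\begin{enumerate}
\item the two ends of each arc have different colours, and
\item all arcs joining any two given colour classes point the same way.
\end{enumerate}
The least $k$ for which $G$ has such a colouring is its \emph{oriented chromatic number}, $\chi_o(G)$. See \cite{SO16} for a survey.

For orientations of graphs with maximum degree three, Sopena \cite{SO97} obtained the bound $\chi_o \leq 16$, and conjectured that $7$ is the right bound when the graph is connected. Sopena and Vignal \cite{SV96} lowered $16$ to $11$. Duffy, MacGillivray and Sopena \cite[Theorem 4.8]{DMS19} then proved that $\chi_o(G) \leq 9$ for every orientation $G$ of a connected graph with maximum degree at most three. This is the theorem we reprove. (Connectivity is a hypothesis of their theorem, although their abstract does not mention it.)

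The proof in \cite{DMS19} rests on a long lemma about homomorphisms to the Paley tournament $QR_7$. Two later improvements use the same lemma: Dybizba\'nski, Ochem, Pinlou and Szepietowski \cite{DOPS20} removed the connectivity hypothesis, and Duffy \cite{D20} showed that $8$ colours suffice for connected graphs. The lemma is proved by deleting vertices and inserting an arc. It is long because it has infinitely many exceptional graphs, and each inserted arc might create one of them.

We avoid the exceptional graphs by dividing the problem according to edge-connectivity. If $G$ is not a $3$-edge-connected cubic graph, we map it to a circulant tournament on nine vertices, for which there are no exceptions. Otherwise we delete one vertex, and what remains satisfies a sparseness condition under which there are no exceptions for $QR_7$. In both arguments we allow the constraint on each edge to be translated in the underlying cyclic group. This lets us shrink a coloured subgraph to a single vertex.

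Several ingredients come from earlier work. Our two ways of inserting an edge are adapted from Claims 5, 8 and 9 in the proof of \cite[Lemma 4.6]{DMS19}, and the final step of spending two new colours on adjacent vertices is also from that paper. Translated edge constraints are the idea behind the group colourings of Jaeger, Linial, Payan and Tarsi \cite{JLPT92}. Colouring and then collapsing a set of small potential follows the method of Kostochka and Yancey \cite{KY14}. No result from these papers is assumed.

Section \ref{background} introduces labelled graphs, and Section \ref{prelim} gives three ways of extending their colourings. The two inductions and the theorem are in Section \ref{cubic}. We close with some remarks on the scope of the method.

\section{Background and Terminology}\label{background}

All graphs are finite and simple. Degree and connectivity in an oriented graph refer to its underlying graph. As in \cite{DMS19}, we call a graph \emph{subcubic} when all of its degrees are at most $3$, and \emph{properly subcubic} when, in addition, some degree is at most $2$. Note that every component of a proper induced subgraph of a connected subcubic graph is properly subcubic.

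We write $G \to T$ when there is a \emph{homomorphism} of the oriented graph $G$ to the tournament $T$, that is, a map $V(G) \to V(T)$ that sends arcs to arcs. Such a map is an oriented $|V(T)|$-colouring of $G$.

Throughout, $n \in \{7,9\}$ and
\[
S_7 = \{1,2,4\} \subset \Z_7, \qquad S_9 = \{1,2,3,5\} \subset \Z_9 .
\]
The sets $S_n$ and $-S_n$ partition $\Z_n \setminus \{0\}$. We therefore obtain a tournament $T_n$ on $\Z_n$ by taking $ij$ to be an arc when $j-i \in S_n$. The tournament $T_7$ is $QR_7$.

A \emph{block} is a translate of $S_n$ or of $-S_n$. An \emph{$n$-labelled graph} is a graph $G$ together with a block $B(x,y)$ for each ordered pair of adjacent vertices, where $B(y,x) = -B(x,y)$. A \emph{colouring} of $G$ is a map $c: V(G) \to \Z_n$ such that
\[
c(y) - c(x) \in B(x,y) \quad \text{for every edge } xy .
\]
Subgraphs inherit their labels. Once $x$ is coloured, the edge $xy$ confines the colour of $y$ to the block $c(x) + B(x,y)$. Adding a constant to a colouring gives another colouring.

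We regard an oriented graph as an $n$-labelled graph by setting $B(x,y) = S_n$ for each arc $xy$. Its colourings are then exactly its homomorphisms to $T_n$.

\section{Preliminary results: labelled graphs}\label{prelim}

The \emph{profile} of a pair of blocks $(A,B)$ is the function $r(d) = |A \cap (B+d)|$ on $\Z_n$. The profile of a path $xvy$ in a labelled graph is the profile $r$ of $(B(x,v), B(y,v))$. When $x$ and $y$ are coloured, exactly $r(c(y)-c(x))$ colours for $v$ satisfy both edges of the path.

If $A = a + \varepsilon S_n$ and $B = b + \varepsilon' S_n$, where $\varepsilon, \varepsilon' \in \{1,-1\}$, then
\[
|A \cap (B+d)| = \bigl|S_n \cap \bigl(\varepsilon\varepsilon' S_n + \varepsilon(d+b-a)\bigr)\bigr| .
\]
Thus every profile arises from a row of Table \ref{profiles} by a substitution $d \mapsto \pm d + s$. Such substitutions send blocks to blocks, and consecutive residues to consecutive residues.

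\begin{table}[ht]
\centering
\begin{tabular}{lccccccccc}
\toprule
$d$ & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 \\
\midrule
$|S_7 \cap (S_7+d)|$  & 3 & 1 & 1 & 1 & 1 & 1 & 1 &   &   \\
$|S_7 \cap (-S_7+d)|$ & 0 & 1 & 1 & 2 & 1 & 2 & 2 &   &   \\
$|S_9 \cap (S_9+d)|$  & 4 & 2 & 2 & 1 & 1 & 1 & 1 & 2 & 2 \\
$|S_9 \cap (-S_9+d)|$ & 0 & 1 & 1 & 2 & 3 & 2 & 3 & 2 & 2 \\
\bottomrule
\end{tabular}
\medskip
\caption{The profiles, up to translation and reflection.}
\label{profiles}
\end{table}

\begin{propty}\label{zero}
A profile has at most one zero.
\end{propty}

The last three rows of the table are at least $2$ on the blocks $-S_7 = \{3,5,6\}$, $S_9 - 3 = \{7,8,0,2\}$ and $-S_9 = \{4,6,7,8\}$, respectively. This gives the next property.

\begin{propty}\label{two}
For every profile $r$, either $r \geq 2$ throughout some block, or $n=7$ and $r$ has no zero.
\end{propty}

\begin{propty}\label{product}
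Let $n=9$. For any profiles $r, r'$ and any block $C$, some $d \in C$ satisfies $r(d)r'(d) \geq 2$.
\end{propty}

\begin{proof}
Suppose $rr' \leq 1$ on $C$. We show that $C$ consists of four consecutive residues, which is true of no block. If neither profile has a zero in $C$, then $r = 1$ on all four elements of $C$, and the table shows that they are consecutive.

Otherwise we may assume $r(d_1) = 0$ with $d_1 \in C$. By the last row of the table, a profile with a zero takes the value $1$ exactly twice, on a consecutive pair next to that zero. Hence $r(d_2) \geq 2$ for some $d_2 \in C$, and so $r'(d_2) = 0$. On the other two elements of $C$ both profiles are non-zero, and therefore equal to $1$. These two elements form a consecutive pair, with $d_1$ next to it on one side and $d_2$ on the other.
\end{proof}

We now turn to extending colourings.

\begin{lem}\label{triangle}
Let $vxy$ be a triangle in a subcubic $9$-labelled graph $G$, where $v$ has degree $2$. Every colouring of $G - \{v,x,y\}$ has two extensions to $G$ that differ at $v$.
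\end{lem}

\begin{proof}
Each of $x$ and $y$ has at most one coloured neighbour, so there are blocks $A_x$ and $A_y$ of colours available to them. Let $r$ be the profile of $xvy$, and $r'$ that of $(A_y, A_x)$. By Property \ref{product}, choose $d \in B(x,y)$ with $r(d)r'(d) \geq 2$. There are $r'(d)$ pairs $(i,i+d) \in A_x \times A_y$ with which to colour $(x,y)$, and each leaves $r(d)$ colours for $v$. If $r(d) \geq 2$, we are done. Otherwise $r(d)=1$ and there are at least two pairs. The resulting colourings of the triangle differ by a non-zero constant, and so differ at $v$.
\end{proof}

Let $X$ be a non-empty set of vertices of $G$ such that no vertex outside $X$ has two neighbours in $X$. We write $G/X$ for the simple graph obtained by deleting the edges inside $X$ and identifying $X$ to a single vertex $x^\star$.

\begin{lem}[The Contraction Lemma]\label{contract}
Let $G$ be an $n$-labelled graph and let $X$ be as above. If $G[X]$ is colourable, and $G/X$ is colourable under every $n$-labelling, then $G$ is colourable.
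\end{lem}

\begin{proof}
Let $c_0$ be a colouring of $G[X]$. For each edge $xy$ with $x \in X$ and $y \notin X$, set $B(x^\star,y) = c_0(x) + B(x,y)$. Keep all other labels, and take a colouring $c$ of $G/X$. Setting $c(x) = c(x^\star) + c_0(x)$ for $x \in X$ gives a colouring of $G$.
\end{proof}

\begin{lem}[The Extension Lemma]\label{extend}
Let $z$ be a vertex of degree $2$ in an $n$-labelled graph $G$, let $u$ and $v$ be its neighbours, and let $H = G - \{z,v\}$. If $v$ has degree at most $2$, then every colouring of $H$ extends to $G$. If $v$ has exactly three neighbours $z,x,y$, then at least one of the following holds.
\begin{enumerate}
\item There is a block $C$ such that every colouring $c$ of $H$ with $c(y)-c(x) \in C$ extends to $G$.
\item We have $n = 7$, and for each $w \in \{x,y\}$ there is a block $C_w$ such that every colouring $c$ of $H$ with $c(u) - c(w) \in C_w$ extends to $G$.
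\end{enumerate}
\end{lem}

\begin{proof}
By Property \ref{zero} for the path $uzv$, there exists $t \in \Z_n$ such that a colouring $c$ of $G-z$ extends to $z$ whenever $c(v) \neq c(u)+t$. So a colouring of $H$ extends to $G$ if it leaves at least two colours for $v$. This is always the case when $v$ has degree at most $2$.

Suppose $v$ has neighbours $z,x,y$, and let $r$ be the profile of $xvy$. If $r \geq 2$ throughout a block $C$, then (1) holds. Otherwise, by Property \ref{two}, $n=7$ and every colouring of $H$ extends to $v$. Since $S_7$ and $-S_7$ are disjoint, there is a block $C_w$ disjoint from the block $B(w,v) - t$. If $c(u)-c(w) \in C_w$, then the edge $wv$ prevents $v$ from receiving the colour $c(u)+t$. Hence (2) holds.
\end{proof}

\section{Oriented Colourings of Connected Graphs with Maximum Degree Three}\label{cubic}

We first use $\Z_9$ to deal with all connected subcubic graphs other than the $3$-edge-connected cubic ones.

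\begin{lem}\label{nine}
Every connected properly subcubic $9$-labelled graph is colourable.
\end{lem}

\begin{proof}
Let $G$ be a counter-example with as few vertices as possible. All of its proper induced subgraphs are colourable. It has no cut edge, since we could colour the two sides separately and add a constant on one side to satisfy that edge. As $G$ is not a single vertex, it therefore has a vertex $z$ of degree exactly $2$, and $G-z$ is connected.

The neighbours $u$ and $v$ of $z$ are not adjacent, for otherwise Lemma \ref{triangle}, applied to the triangle $zuv$, colours $G$. By the Extension Lemma, $v$ has two further neighbours $x$ and $y$. Neither of them is $u$.

\emph{Case I: $x$ and $y$ are adjacent.}\\
By Lemma \ref{triangle}, $G-z$ has two colourings that agree at $u$ and differ at $v$. By Property \ref{zero}, one of them extends to $z$, a contradiction.

\emph{Case II: $x$ and $y$ are not adjacent.}\\
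Since $n=9$, outcome (1) of the Extension Lemma holds for some block $C$. Add the edge $xy$ to $G-\{z,v\}$, with $B(x,y) = C$. The new graph is $G-z$ with the path $xvy$ replaced by an edge, so it is connected and subcubic, and $u$ has degree at most $2$ in it. By minimality it has a colouring. This colouring extends to $G$, a contradiction.
\end{proof}

\begin{cor}\label{smallcut}
Every connected cubic $9$-labelled graph $G$ that is not $3$-edge-connected is colourable.
\end{cor}

\begin{proof}
Choose a non-empty proper subset $X$ of $V(G)$ with as few edges leaving it as possible. There are at most two such edges. No vertex $y \notin X$ has two neighbours in $X$, as then exactly one edge would leave $X \cup \{y\}$. The graph $G/X$ and the components of $G[X]$ are all connected and properly subcubic. Apply Lemma \ref{nine} and the Contraction Lemma.
\end{proof}

For the remaining graphs we use $\Z_7$. For a set $X$ of vertices, let $e(X)$ be the number of edges with both ends in $X$, and define the \emph{potential} of $X$ to be
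\[
\rho(X) = 3|X| - 2e(X).
\]
In a subcubic graph at most $\rho(X)$ edges leave $X$, and in a cubic graph exactly $\rho(X)$ do. Since $e(X \cup Y) + e(X \cap Y) \geq e(X) + e(Y)$, we have
\begin{equation}\label{submod}
\rho(X \cup Y) + \rho(X \cap Y) \leq \rho(X) + \rho(Y). \tag{$*$}
\end{equation}
Call a graph \emph{sparse} if $\rho(X) \geq 3$ for every non-empty set $X$ of its vertices.

\begin{lem}\label{seven}
Every sparse subcubic $7$-labelled graph is colourable.
\end{lem}

\begin{proof}
Let $G$ be a counter-example with as few vertices as possible. Its proper induced subgraphs are sparse, and hence colourable. In particular it has no vertex of degree at most $1$. Since $\rho(V(G)) > 0$, it has a vertex $z$ of degree $2$, say with neighbours $u$ and $v$. By the Extension Lemma, $v$ has two further neighbours $x$ and $y$. Let $H = G - \{z,v\}$.

\begin{claim}\label{tight}
If $\rho(X) = 3$, then $|X| = 1$ or $X = V(G)$.
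\end{claim}

Suppose not. No vertex $w \notin X$ has two neighbours in $X$, as then $\rho(X \cup \{w\}) \leq 2$. At most three edges leave $X$, so $G/X$ is subcubic. For every set $Y$ disjoint from $X$, the potential of $Y \cup \{x^\star\}$ in $G/X$ equals that of $Y \cup X$ in $G$, so $G/X$ is sparse. Both $G[X]$ and $G/X$ are smaller than $G$, and the Contraction Lemma colours $G$. This proves the claim.

A triangle has potential $3$, and $G$ has at least four vertices. So $G$ has no triangle, and $u$, $x$, $y$ are distinct. Each of them has degree at most $2$ in $H$.

\begin{claim}\label{blocked}
Let $p,q \in \{u,x,y\}$ be distinct, and let $C$ be a block. If every colouring $c$ of $H$ with $c(q)-c(p) \in C$ extends to $G$, then some $X \subseteq V(H)$ containing $p$ and $q$ has $\rho(X) \leq 4$.
\end{claim}

Suppose instead that all such sets have potential at least $5$. Then $p$ and $q$ are not adjacent, since otherwise $\rho(\{p,q\}) = 4$. Adding the edge $pq$ to $H$ lowers the potentials of these sets by $2$ and changes no others, so it produces a sparse subcubic graph. Set $B(p,q) = C$. By minimality this graph has a colouring, which extends to $G$. This proves the claim.

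We now consider the two outcomes of the Extension Lemma.

\emph{Case I: Outcome (1) holds.}\\
By Claim \ref{blocked}, some $X \subseteq V(H)$ contains $x$ and $y$ and has $\rho(X) \leq 4$. Then $\rho(X \cup \{v\}) = \rho(X) - 1 \leq 3$. As $z \notin X \cup \{v\}$, this contradicts Claim \ref{tight}.

\emph{Case II: Outcome (2) holds.}\\
By Claim \ref{blocked}, there are sets $X, Y \subseteq V(H)$, each of potential at most $4$, with $u,x \in X$ and $u,y \in Y$. Adding $z$ and $v$ to $X \cup Y$ adds the four edges $uz$, $zv$, $vx$ and $vy$, and so lowers the potential by $2$. Hence $\rho(X \cup Y) \geq 5$. Now \eqref{submod} gives $\rho(X \cap Y) \leq 3$, and so $X \cap Y = \{u\}$ by Claim \ref{tight}.

The vertex $u$ has a neighbour in $X$, since otherwise $\rho(X \setminus \{u\}) \leq 1$. Likewise it has a neighbour in $Y$. As $u$ has degree at most $2$ in $H$, it has exactly one neighbour in each set. Therefore $\rho(X \setminus \{u\}) = \rho(X) - 1 \leq 3$, and Claim \ref{tight} gives $X = \{u,x\}$. Similarly $Y = \{u,y\}$.

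Thus each of $x$, $y$, $z$ is adjacent to both $u$ and $v$. Five vertices spanning six edges have potential $3$. By sparseness and Claim \ref{tight}, this copy of $K_{2,3}$ is the whole of $G$. By Property \ref{zero}, some $d \in \Z_7$ is not a zero of any of the profiles of $uxv$, $uyv$ and $uzv$. Setting $c(u) = 0$ and $c(v) = d$ leaves a colour for each of $x$, $y$ and $z$, a contradiction.
\end{proof}

\begin{thm}[Duffy, MacGillivray and Sopena \cite{DMS19}]\label{main}
If $G$ is an orientation of a connected graph with maximum degree at most three, then $\chi_o(G) \leq 9$.
\end{thm}

\begin{proof}
If $G$ is not cubic, or is not $3$-edge-connected, then $G \to T_9$ by Lemma \ref{nine} or Corollary \ref{smallcut}. So suppose $G$ is cubic and $3$-edge-connected, and let $z$ be any vertex. Reversing all arcs does not change $\chi_o(G)$, so we may assume that $z$ has at most one in-neighbour.

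For every non-empty $X \subseteq V(G) \setminus \{z\}$, the potential $\rho(X)$ is the number of edges of $G$ that leave $X$, which is at least $3$. Hence $G-z$ is sparse, and Lemma \ref{seven} gives a homomorphism $G - z \to T_7$. This is an oriented colouring of $G-z$ with the colours $0, 1, \dots, 6$.

Recolour the in-neighbour of $z$, if there is one, with a new colour $7$. We still have an oriented colouring of $G-z$, because we have only refined the partition into colour classes. Finally, give $z$ the new colour $8$. An arc between colours $7$ and $8$ enters $z$, and every arc between colour $8$ and one of $0, 1, \dots, 6$ leaves $z$. The result is an oriented $9$-colouring of $G$.
\end{proof}

\section{Future Directions and Conclusions}

The constant $3$ in the definition of sparseness cannot be lowered. The graph $Z_3$ of \cite{DMS19} is an orientation of $K_{3,3}$ minus an edge. All of its non-empty vertex sets have potential at least $2$, yet it has no homomorphism to $QR_7$. In this sense Lemma \ref{seven} stops exactly where the exceptional graphs begin. We have not reproved the description of those graphs, on which the improvements in \cite{D20} and \cite{DOPS20} depend.

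Our proof also shows that the single vertex-transitive tournament $T_9$ colours every oriented subcubic graph with no $3$-edge-connected cubic component. We do not know whether every oriented $3$-edge-connected cubic graph maps to $T_9$ as well. A direct proof that it does would make Lemma \ref{seven} unnecessary, and would give a new proof of the bound of \cite{DOPS20} for disconnected graphs.

\begin{thebibliography}{9}

\bibitem{D20}
C.~Duffy.
\newblock Colourings of oriented connected cubic graphs.
\newblock {\em Discrete Mathematics}, 343, 2020. arXiv:1908.02883.

\bibitem{DMS19}
C.~Duffy, G.~MacGillivray, and \'E.~Sopena.
\newblock Oriented colourings of graphs with maximum degree three and four.
\newblock {\em Discrete Mathematics}, 342(4):959--974, 2019. arXiv:1812.05510.

\bibitem{DOPS20}
J.~Dybizba\'nski, P.~Ochem, A.~Pinlou, and A.~Szepietowski.
\newblock Oriented cliques and colorings of graphs with low maximum degree.
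\newblock {\em Discrete Mathematics}, 343, 2020. See also P.~Ochem and A.~Pinlou, arXiv:1905.12484.

\bibitem{JLPT92}
F.~Jaeger, N.~Linial, C.~Payan, and M.~Tarsi.
\newblock Group connectivity of graphs: a nonhomogeneous analogue of nowhere-zero flow properties.
\newblock {\em Journal of Combinatorial Theory, Series B}, 56:165--182, 1992.

\bibitem{KY14}
A.~Kostochka and M.~Yancey.
\newblock Ore's conjecture for $k=4$ and Gr\"otzsch's theorem.
\newblock {\em Combinatorica}, 34:323--329, 2014.

\bibitem{SO97}
\'E.~Sopena.
\newblock The chromatic number of oriented graphs.
\newblock {\em Journal of Graph Theory}, 25:191--205, 1997.

\bibitem{SO16}
\'E.~Sopena.
\newblock Homomorphisms and colourings of oriented graphs: an updated survey.
\newblock {\em Discrete Mathematics}, 339(7):1993--2005, 2016.

\bibitem{SV96}
\'E.~Sopena and L.~Vignal.
\newblock A note on the oriented chromatic number of graphs with maximum degree three.
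\newblock Technical report, LaBRI, Universit\'e Bordeaux I, 1996.

\end{thebibliography}

\end{document}
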